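\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Vd}{V^\#}
\newcommand{\rr}{r^{\rm reg}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

\title[Embedded eigenvalues on the cylinder]{Embedded eigenvalues and rotational symmetry for Schr\"odinger operators on the infinite cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
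We consider Schr\"odinger operators on $\R\times\Sph^1$ with real, bounded, compactly supported potentials. A rotationally symmetric potential with a one-dimensional bound state produces embedded eigenvalues, whose number below $\lambda^2$ grows linearly in $\lambda$. We prove that among potentials analytic in the angle there is no other source of linear growth: every potential which is not rotationally symmetric has $o(\lambda)$ eigenvalues below $\lambda^2$. No smallness, genericity or Fermi golden rule hypothesis is made. We also bound from below the widths of almost all high energy resonances near the continuous spectrum. The result is false for smooth potentials. In each Gevrey class of order greater than two there are nonsymmetric potentials with an eigenvalue between any two consecutive large thresholds. Finally, we give a long time expansion of solutions of the wave equation for every smooth real compactly supported potential, answering a question of Christiansen.
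\end{abstract}

\maketitle

\section{Introduction}

Let $X=\R\times\Sph^1$, let $V\in L^\infty_c(X;\R)$, and set $H=-\Delta+V$. The continuous spectrum of $H$ is $[0,\infty)$, with thresholds at the squares of the integers, and all but finitely many eigenvalues of $H$ are embedded in it. Write
\[
V(x,\theta)=\sum_{m\in\Z}V_m(x)e^{im\theta},\qquad H_0=-\frac{d^2}{dx^2}+V_0,
\]
and let $-\beta_1^2,\dots,-\beta_n^2$, $\beta_p>0$, be the eigenvalues of $H_0$ on $L^2(\R)$. Denote by $N_V(\lambda)$ the number of eigenvalues of $H$ below $\lambda^2$, counted with multiplicity.

If $V$ is independent of $\theta$, the eigenvalues of $H$ are the numbers $l^2-\beta_p^2$, $l\in\Z$, so that $N_V(\lambda)=2n\lambda+O(1)$. Christiansen \cite{Ch} proved that for potentials depending on $\theta$ there are still two resonances near each $l^2-\beta_p^2$ with $l$ large. If $V$ is smooth, their distance to the continuous spectrum is $O(l^{-N})$ for every $N$. Thus no finite order of the high energy expansion can decide whether they are eigenvalues. The answer turns out to depend on the regularity of $V$ in the angle.

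We say that $V$ is \emph{analytic in $\theta$} if
\begin{equation}\label{eq:an}
\sum_{m\in\Z}e^{\sigma|m|}\|V_m\|_{L^\infty}<\infty\quad\text{for some }\sigma>0.
\end{equation}
This requires no regularity in $x$.

\begin{thm}\label{t:main}
Let $V\in L^\infty_c(X;\R)$ be analytic in $\theta$. If $V\ne V_0$, then
\[
N_V(\lambda)=o(\lambda)\quad\text{as }\lambda\to\infty .
\]
Hence $\limsup_{\lambda\to\infty}N_V(\lambda)/\lambda>0$ if and only if $V$ is independent of $\theta$ and $H_0$ has a negative eigenvalue.
\end{thm}

So every perturbation in this class which breaks the symmetry, large or small, destroys almost all of the eigenvalues. The theorem also applies to the Dirichlet and Neumann problems on the strip $\R\times(0,\pi)$ if the even extension of the potential satisfies \eqref{eq:an}.

Theorem \ref{t:main} follows from a statement about resonances. For $\Im\zeta>0$ set $R_V(\zeta)=(H-\zeta^2)^{-1}$ and $\tau_j=(\zeta^2-j^2)^{1/2}$, $\Im\tau_j>0$. The cut-off resolvent continues meromorphically to the Riemann surface of the functions $\tau_j$, and near the threshold $\zeta=l$ we use $z=\tau_l$ as a coordinate. Let $\cZ$ consist of $i\beta_1,\dots,i\beta_n$, together with $0$ if $H_0$ has a resonance at $0$. For $z_0\in\cZ$ and large $l$ there are two resonances, possibly equal, with $\tau_l$ near $z_0$; see \cite[Theorems 1.1--1.3]{Ch} or Lemma \ref{l:two} below. Call their coordinates $z_{l,1}$ and $z_{l,2}$. For smooth $V$, \cite[Theorem 1.7]{Ch} gives $\Re z_{l,i}=O(l^{-N})$ for all $N$. We prove a bound in the other direction.

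\begin{thm}\label{t:width}
Let $V\in L^\infty_c(X;\R)$ be analytic in $\theta$, with $V\neq V_0$, and let $z_0\in\cZ$. For every $\eta>0$, the set of $l\in\N$ for which
\[
\min\big(|\Re z_{l,1}|,|\Re z_{l,2}|\big)\le e^{-\eta l}
\]
has density zero.
\end{thm}

For $z_0\ne0$, $|\Re z_{l,i}|$ is comparable to $|\Im\zeta^2|$, the width of the resonance. The next theorem shows that analyticity cannot be replaced by smoothness in these results, and that the exceptional set of $l$ cannot be removed.

\begin{thm}\label{t:flex}
Let $V\in C_c^\infty(X;\R)$ be even in $\theta$, suppose that $H_0$ has a negative eigenvalue, and let $s>2$. Then $V$ is a limit in $C_c^\infty(X)$ of real potentials $U$, even in $\theta$, of each of the following two kinds.
\begin{enumerate}
\item[(a)] $U$ is Gevrey of order $s$, and $-\Delta+U$ has an eigenvalue in $((l-1)^2,l^2)$ for every sufficiently large integer $l$.
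\item[(b)] $U$ is analytic in $\theta$, and $-\Delta+U$ has an eigenvalue in $((l-1)^2,l^2)$ for every sufficiently large perfect square $l$.
\end{enumerate}
The eigenfunctions are odd in $\theta$, so these are also eigenvalues of the Dirichlet problem on $\R\times(0,\pi)$.
\end{thm}

In (a) we have $N_U(\lambda)\ge\lambda-O(1)$. If $n=1$, this is as many eigenvalues as the separable operator has on the strip. In (b) we have $N_U(\lambda)\ge\lambda^{1/2}-O(1)$.

Our last result concerns the wave equation
\begin{equation}\label{eq:wave}
(\partial_t^2+H)u=0,\qquad (u,\partial_tu)|_{t=0}=(f_1,f_2).
\end{equation}
A long time expansion is proved in \cite[Theorem 1.9]{Ch} when $\cZ$ is empty, and the case in which $H_0$ has negative eigenvalues is posed there as an open problem. We remove the hypothesis on $\cZ$.

\begin{thm}\label{t:wave}
Let $V,f_1,f_2\in C_c^\infty(X;\R)$ be supported in $|x|<a$, and let $u$ solve \eqref{eq:wave}. There is an $L\in\N$ so that for each $k_0\in\N$, in $L^2([-a,a]\times\Sph^1)$ as $t\to\infty$,
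\[
u(t)=u_e(t)+\sum_{l>L}\sum_{p=1}^nu_{l,p}(t)+b_0+\sum_{k=0}^{k_0-1}t^{-1/2-k}\sum_{l=1}^\infty\Re\big(e^{-itl}b_{l,k}\big)+O(t^{-k_0}).
\]
Here $u_e$ is the projection of $u$ onto the eigenfunctions with eigenvalue less than $(L+\frac12)^2$, the functions $b_0$, $b_{l,k}$ are independent of $t$, and
\[
u_{l,p}(t)=2\Im\sum\operatorname{Res}\big(e^{-it\zeta}R_V(\zeta)(f_2-i\zeta f_1)\big),
\]
where the sum is over the resonances with $\tau_l$ near $i\beta_p$. If $\Gamma_{l,p}$ is the smallest value of $|\Im\zeta|$ at these resonances, then for all $N$
\[
\|u_{l,p}(t)\|\le C_N(1+t)\,l^{-N}e^{-\Gamma_{l,p}t},\qquad \|b_{l,k}\|\le C_{N,k}\,l^{-N}.
\]
\end{thm}

Theorems \ref{t:width} and \ref{t:flex} describe the damping rates in this expansion. For nonsymmetric $V$ analytic in $\theta$, $\Gamma_{l,p}\ge e^{-\eta l}$ for a set of $l$ of density one. For nonsymmetric smooth $V$, $\Gamma_{l,p}$ may vanish for all large $l$.

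We do not know whether Theorem \ref{t:main} holds in the Gevrey classes of order $1<s\le2$, or whether its bound can be improved to $O(\lambda^{1/2})$. We do not treat $\R^d\times\Sph^1$ with $d>1$.

\subsection{Relation to previous work}
The starting point of this paper is \cite{Ch}, whose results give $N_V(\lambda)=O(\lambda)$ in our setting. Bounds of Weyl order for the embedded eigenvalues of general manifolds with cylindrical ends are due to Christiansen and Zworski \cite{CZ} and Parnovski \cite{Pa}.

The principle that embedded eigenvalues should be abundant only in the presence of special structure goes back to work of Colin de Verdi\`ere \cite{CdV} and Phillips and Sarnak \cite{PS} on surfaces with cusps. The usual arguments use the Fermi golden rule to remove one eigenvalue at a time, and so concern generic perturbations. On the cylinder, Agmon, Herbst and Maad Sasane \cite{AHM} show under suitable hypotheses that the perturbations preserving a given eigenvalue form a manifold of finite codimension; see also \cite{JMT}. Nazarov's method of tuning finitely many parameters produces an embedded eigenvalue in waveguides without symmetry; see \cite{CDN} and the references there. The proof of Theorem \ref{t:flex} is a tuning argument as well, for infinitely many eigenvalues at once.

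We know of no earlier result which, like Theorem \ref{t:main}, applies to every nonsymmetric potential in a regularity class. The closest in spirit are results on the absence of Floquet bound states for time-periodic forcing of arbitrary size but of special form, such as \cite{CLT}. Theorem \ref{t:width} may be compared with Burq's exponential resonance-free region in Euclidean scattering \cite{Bu}.

Wave expansions on manifolds with cylindrical ends were obtained by Christiansen and Datchev \cite{CD} under a polynomial bound on the cut-off resolvent at high energy. This bound fails if $n\ge1$. As suggested in \cite{Ch}, Theorem \ref{t:wave} combines their threshold terms with a resonance sum of the kind found in \cite{TZ}.

\subsection{Ideas from the proofs}
A resonant state near the $l$th threshold is an eigenfunction when it does not radiate into the modes $e^{ij\theta}$, $|j|<l$. We replace $l$ by a complex number $\nu$, an idea which goes back to Regge \cite{Re} and, for periodic operators, to Thomas \cite{Th}. The radiated amplitudes become bounded holomorphic functions in a half plane $\Im\nu>h_0$.

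The integers lie outside this half plane, so a uniqueness theorem cannot be applied directly. We truncate to $\delta l$ modes, and show that the outgoing and incoming amplitudes have comparable norms near the real axis. This lets us glue their logarithms into one subharmonic function of small growth. If a positive proportion of the integers give eigenvalues, this function is very negative, and it follows that the amplitudes vanish identically.

In that case the solution continues to a full neighborhood of $\nu=\infty$, and $V-V_0$ can be read off from its residue there. A unique continuation argument at the edge of the support then gives $V=V_0$. As in the method of Bukhgeim and Klibanov \cite{BK}, the unknown coefficient is bounded by the solution for which it is the source. We use norms of Cauchy--Kovalevskaya type in place of a Carleman estimate.

For Theorem \ref{t:flex}, note that $\sin l\theta$ is coupled to $\sin j\theta$ both by $V_{l-j}$ and by $V_{l+j}$. We choose the second coupling to cancel the first.

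\subsection{Organization}
Section \ref{s:one} describes the resonances near a threshold. Section \ref{s:nu} introduces the complex angular momentum and shows that a nonsymmetric potential radiates. Theorems \ref{t:main} and \ref{t:width} are proved in Section \ref{s:main}, Theorem \ref{t:flex} in Section \ref{s:flex}, and Theorem \ref{t:wave} in Section \ref{s:wave}.

\section{Notation and conventions}

Throughout, $V$ is real and supported in $|x|<a$, and $C$, $c$ are positive constants which may change from line to line.
\begin{itemize}
\item $I=[-a,a]$, $X_a=I\times\Sph^1$, and $\Vd=V-V_0$. We regard $R_V$ as an operator on $L^2(X_a)$.
\item $f_j(x)$ is the $j$th Fourier coefficient, or \emph{mode}, of $f(x,\theta)$.
\item $\|f\|_\sigma=\sum_je^{\sigma|j|}\|f_j\|_{L^\infty(I)}$, so that $\|fg\|_\sigma\le\|f\|_\sigma\|g\|_\sigma$. The Banach space of $f$ with $\|f\|_\sigma<\infty$ and $f_0=0$ is $\cA_\sigma$. We use these with $\sigma$ as in \eqref{eq:an}, and also with $\sigma=0$.
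\item A function $v\in H^2(I)$ is \emph{$\tau$-outgoing} if $v'(\pm a)=\pm i\tau v(\pm a)$.
\end{itemize}

\section{One-dimensional scattering and outgoing solutions}\label{s:one}

\subsection{The one-dimensional resolvent}
Let $r(\tau)f$ be the $\tau$-outgoing solution of $(H_0-\tau^2)v=f$ on $I$. We use the following standard facts \cite[Chapter 2]{DZ}. As an operator on $L^2(I)$ or $L^\infty(I)$, $r(\tau)$ is meromorphic in $\C$, satisfies $\overline{r(\tau)f}=r(-\bar\tau)\bar f$, and
\begin{equation}\label{eq:r}
\|r(\tau)\|\le C/|\tau|\quad\text{if $\Im\tau\ge-3$ and $|\tau|$ is large.}
\end{equation}
Its poles in $\Im\tau\ge0$ are the points of $\cZ$. Near $z_0\in\cZ$,
\[
r(z)f=\frac{i\phi}{z-z_0}\int_I\phi f+\rr(z)f,
\]
where $\rr$ is holomorphic and $\phi$ is a real, nonzero, $z_0$-outgoing solution of $(H_0-z_0^2)\phi=0$. In particular $\phi(\pm a)\neq0$.

Let $D$ be a disc centered at $z_0$ whose closed double contains no other pole. For $z\in D$, a function $v$ is a $z$-outgoing solution of $(H_0-z^2)v=-f$ if and only if, for some $\alpha\in\C$,
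\begin{equation}\label{eq:gr}
v=\alpha\phi-\rr(z)f,\qquad (z-z_0)\alpha=-i\int_I\phi f .
\end{equation}
At $z=z_0$ this holds because the problem is solvable exactly when $\int\phi f=0$, and its kernel is $\C\phi$.

\begin{lemma}\label{l:flip}
Let $|\Im\tau|\le3$, with $|\tau|$ large. If $v=-r(\tau)f$, then
\[
\|v+r(-\tau)f\|_{L^\infty}\le C(|v(a)|+|v(-a)|).
\]
\end{lemma}
\begin{proof}
Set $g=v(a)e^{i\tau(x-a)}+v(-a)e^{-i\tau(x+a)}$. Then $v-g$ is $(-\tau)$-outgoing and $(H_0-\tau^2)(v-g)=-f-V_0g$. Hence $v+r(-\tau)f=g-r(-\tau)V_0g$, and \eqref{eq:r} applies.
\end{proof}

\subsection{Outgoing solutions on $X$}
Given $l\in\N$ and $z\in\C$, set $\tau_{\pm l}=z$, and let $\tau_j$ be a square root of $z^2+l^2-j^2$ for $|j|\ne l$. We take $\Re\tau_j>0$ for $|j|<l$ and $\Im\tau_j>0$ for $|j|>l$; this is the branch adjacent to the physical region near $\zeta=l$. The function $u=R_Vf$ solves
\begin{equation}\label{eq:out}
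(H_0-\tau_j^2)u_j=f_j-(\Vd u)_j,\qquad u_j\text{ is $\tau_j$-outgoing},\qquad j\in\Z .
\end{equation}
An \emph{outgoing solution} is a solution $u\in L^2(X_a)$ of \eqref{eq:out} with $f=0$.

\begin{lemma}\label{l:two}
Let $V$ be smooth or analytic in $\theta$, and let $l$ be sufficiently large.
\begin{enumerate}
\item[(a)] Suppose $\|r(z)\|\le M$, and $|\tau_j|\ge l^{1/2}/2$, $\Im\tau_j\ge-1$ for $|j|\neq l$. Then there is no nonzero outgoing solution, and $\|R_V\|\le C$. Here $C$ and the lower bound on $l$ depend on $M$.
\item[(b)] There are points $z_{l,1},z_{l,2}=z_0+O(l^{-1/2})$ so that $(z-z_{l,1})(z-z_{l,2})R_V$ is holomorphic on $D$ and bounded uniformly in $l$. They are the poles of $R_V$ in $D$, and also the points of $D$ with a nonzero outgoing solution. The dimensions of the spaces of outgoing solutions at these points add up to at most $2$.
\item[(c)] Assume \eqref{eq:an}. Let $u$ be an outgoing solution with $z\in D$, and let $\alpha_\pm$ be the constants in \eqref{eq:gr} for $v=u_{\pm l}$, $f=(\Vd u)_{\pm l}$. Then, with $u^0=\phi(\alpha_+e^{il\theta}+\alpha_-e^{-il\theta})$,
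\[
\sum_je^{\sigma||j|-l|}\|(u-u^0)_j\|_{L^\infty}\le Cl^{-1/2}(|\alpha_+|+|\alpha_-|).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ project onto the modes $\pm l$. Let $\cG$ act by $r(\tau_j)$ on the modes $j\ne\pm l$. On the modes $\pm l$ let it act by $r(z)$ in case (a), and by $\rr(z)$ in the other cases. By \eqref{eq:r}, $(1-P)\cG=O(l^{-1/2})$. Since $P\Vd P$ involves only $V_{\pm2l}$, it is also $O(l^{-1/2})$. Therefore
\[
\cG\Vd P=O(l^{-1/2}),\qquad(\cG\Vd)^2=O(l^{-1/2}),
\]
and $1+\cG\Vd$ has a uniformly bounded inverse on $L^2(X_a)$. This proves (a).

By \eqref{eq:gr}, for $z$ in the double of $D$, \eqref{eq:out} is equivalent to
\[
u=(1+\cG\Vd)^{-1}(u^0+\cG f),\qquad (z-z_0+M_l(z))\alpha=Q_l(z)f,
\]
where $\alpha=(\alpha_+,\alpha_-)$, $M_l$ is a holomorphic $2\times2$ matrix which is $O(l^{-1/2})$, and $Q_l$ is holomorphic and bounded. By Rouch\'e's theorem and the maximum principle, $\det(z-z_0+M_l)$ is $(z-z_{l,1})(z-z_{l,2})$ times a function bounded away from $0$. The dimension of the kernel at a zero is at most the order of that zero. If $u$ is an outgoing solution at a point where $R_V$ is holomorphic, then Green's formula applied to $u$ and $R_Vf$ gives $\int uf=0$ for all $f$, so $u=0$. This proves (b).

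Finally, the weight $||j|-l|$ is $1$-Lipschitz in $j$. Under \eqref{eq:an}, multiplication by $\Vd$ is therefore bounded in the norm appearing in (c), and the same operator estimates hold in that norm. This gives (c).
\end{proof}

Let $u$ be as in (c). Multiplying \eqref{eq:out} by $\bar u_j$, integrating, summing and taking imaginary parts gives
\begin{equation}\label{eq:flux}
\sum_j\Re\tau_j\,\big(|u_j(a)|^2+|u_j(-a)|^2\big)=-\Im(z^2)\sum_j\|u_j\|^2_{L^2(I)} .
\end{equation}

\section{Complex angular momentum}\label{s:nu}

In this section and the next, $V$ satisfies \eqref{eq:an} and $z_0\in\cZ$ is fixed.

\subsection{A fixed point problem}
Writing $u=e^{i\nu\theta}\psi$ in $(H-\nu^2-z^2)u=0$ leads to
\[
(H_0-p_k(\nu,z))\psi_k=-(\Vd\psi)_k,\qquad p_k(\nu,z)=z^2-2\nu k-k^2,
\]
and this makes sense for $\nu\in\C$. We solve the equation for $k=0$ by \eqref{eq:gr} with $\alpha=1$, and regard $w=\psi-\psi_0$ as the unknown. Thus we set
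\[
Z(w)=z_0-i\int_I\phi\,(\Vd w)_0,\qquad \Phi(w)=\phi-\rr(Z(w))(\Vd w)_0,
\]
\[
S(w)_k=V_k\Phi(w)+(\Vd w)_k\quad(k\ne0),\qquad S(w)_0=0 .
\]
There is a $\varrho>0$ so that these maps are holomorphic and bounded on the ball $\|w\|<\varrho$ of $\cA_\sigma$ or of $\cA_0$, with $Z(w)\in D$ and with $S$ taking values in the same space. The remaining equations are
\begin{equation}\label{eq:w}
\big(H_0-p_k(\nu,Z(w))\big)w_k=-S(w)_k,\qquad k\neq0 .
\end{equation}
Given operators $G_k(\nu,z)$ on $L^\infty(I)$, holomorphic in $\nu$ and in $z\in D$, we define
\begin{equation}\label{eq:T}
\cT(w)_k=-G_k(\nu,Z(w))S(w)_k,\qquad k\ne0 .
\end{equation}

\begin{lemma}\label{l:fix}
Let $\cT$ map the ball $\|w\|<\varrho$ of a Banach space holomorphically into the ball $\|w\|\le\varrho/4$. Then on $\|w\|\le\varrho/2$ it has Lipschitz constant at most $1/2$ and a unique fixed point $w_*$, and $\|w-w_*\|\le2\|w-\cT(w)\|$ there. If $\cT$ depends holomorphically on a parameter, so does $w_*$.
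\end{lemma}
\begin{proof}
Use Cauchy's estimate and the contraction mapping theorem.
\end{proof}

The lemma applies to \eqref{eq:T} whenever $\sup_k\|G_k\|$ is small, and then $\|w_*\|\le C\sup_k\|G_k\|$.

Fix a large $h_0\ge1$. If $\Im\nu>h_0$, $z\in D$ and $k\ne0$, then $|\Im p_k|\ge\Im\nu$. Let $t_k$ be the square root of $p_k$ with $\Im t_k>0$, and take $G_k=r(t_k)$. By \eqref{eq:r} we obtain a holomorphic family of fixed points
\begin{equation}\label{eq:global}
w(\nu)\in\cA_\sigma,\qquad\|w(\nu)\|_\sigma\le C(\Im\nu)^{-1/2},\qquad\Im\nu>h_0 .
\end{equation}
We write $w_k(\nu,x)$ for its modes.

\begin{prop}\label{p:rad}
If $w_k(\nu,a)=w_k(\nu,-a)=0$ for all $k<0$ and all $\nu$ with $\Im\nu>h_0$, then $\Vd=0$.
\end{prop}

\subsection{Continuation to a neighborhood of infinity}
Call a solution of \eqref{eq:w} \emph{confined} if $w_k$ and $w_k'$ vanish at $x=\pm a$ for every $k$.

\begin{lemma}\label{l:cont}
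Under the hypothesis of Proposition \ref{p:rad}, there is a holomorphic family $w(\nu)\in\cA_\sigma$ of confined solutions, defined for all sufficiently large $|\nu|$, with $\|w(\nu)\|_\sigma\to0$ as $|\nu|\to\infty$.
\end{lemma}
\begin{proof}
Since $V$ and $\phi$ are real and $z_0\in i\R$, we have $Z(\bar w)=-\overline{Z(w)}$ and $S(\bar w)=\overline{S(w)}$. Also $t_{-k}(-\bar\nu,-\bar z)=-\overline{t_k(\nu,z)}$. By uniqueness of the fixed point, $\overline{w(\nu)}=w(-\bar\nu)$. So $w_k(\nu,\pm a)=0$ for $k>0$ as well. As $w_k$ is $t_k$-outgoing, the solutions \eqref{eq:global} are confined.

Next we define a map \eqref{eq:T} on the disc $|\nu-\nu_*|<1/|\nu_*|$, for any $\nu_*\in\C$ with $|\nu_*|$ large. Set $q_k=-k(2\nu_*+k)$. We have $|q_k|\ge|\nu_*|/2$ for all $k\neq0$ with at most one exception $k_*$, and then $|k_*|>|\nu_*|$. Since $|q_k|\ge k^2/2$ for $|k|>4|\nu_*|$, on this disc
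\[
|p_k(\nu,z)-q_k|\le C\big(1+|q_k|^{1/2}/|\nu_*|\big).
\]
Fix a large constant $M$. If $|q_k|\ge M$, then $p_k$ has a holomorphic square root $t_k$ with $\Im t_k\ge-1$, and we take $G_k=r(t_k)$. If $|q_k|<M$, let $G_kf$ be the solution of $(H_0-p_k)v=f$ with $v(a)=v'(a)=0$. Then $\|G_k\|\le C|\nu_*|^{-1/2}$ for $k\ne k_*$, and $\|G_{k_*}\|\le C$.

Let $w^\flat$ denote $w$ with the mode $k_*$ removed, and set
\[
\epsilon=|\nu_*|^{-1/2}+\sup_{|m|>|\nu_*|}e^{\sigma|m|}\|V_m\|_{L^\infty}.
\]
This tends to $0$ as $|\nu_*|\to\infty$. Because $(\Vd w)_{k_*}$ does not involve $w_{k_*}$,
\[
\|\cT(w)^\flat\|_\sigma\le C\epsilon,\qquad\|\cT(w)\|_\sigma\le C(\epsilon+\|w^\flat\|_\sigma).
\]
Hence $\cT\circ\cT$ is defined on a ball of radius $\varrho_1$ independent of $\nu_*$, and is $O(\epsilon)$ there. By Lemma \ref{l:fix} it has a unique fixed point in the ball of radius $\varrho_1/2$. This fixed point is $O(\epsilon)$ and holomorphic in $\nu$. Its image under $\cT$ is another small fixed point of $\cT\circ\cT$, so it is fixed by $\cT$ and solves \eqref{eq:w}.

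Any confined solution of norm at most $\varrho_1/2$ is fixed by $\cT$, and so equals this fixed point. Suppose such solutions exist for all $\nu$ in a nonempty open subset of the disc. Then the Cauchy data of the fixed point at $\pm a$ vanish on that subset. They are holomorphic in $\nu$, so they vanish on the whole disc.

Now fix $L_0$ large, and consider the set of points of $\{|\nu|>L_0\}$ which have a neighborhood where confined solutions of norm at most $\varrho_1/2$ exist. It is open, it is nonempty by \eqref{eq:global}, and we have just shown that it is relatively closed. It is therefore all of $\{|\nu|>L_0\}$. By uniqueness, the local families patch together.
\end{proof}

\subsection{Proof of Proposition \ref{p:rad}}
By Lemma \ref{l:cont}, $w(\nu)=\nu^{-1}w^{(1)}+O(|\nu|^{-2})$ near infinity. Letting $\nu\to\infty$ in \eqref{eq:w}, in the sense of distributions, gives $2kw^{(1)}_k=-V_k\phi$. Thus for a fixed large $R$
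\begin{equation}\label{eq:res}
V_k\phi=-\frac1{\pi i}\int_{|\nu|=R}k\,w_k(\nu,\cdot)\,d\nu,\qquad k\ne0 .
\end{equation}

Suppose $\Vd\neq0$, and let $x_0\in(-a,a)$ be the smallest number such that $\Vd=0$ almost everywhere on $x>x_0$. Then $S(w)=0$ on $x>x_0$, so each $w_k$ has zero Cauchy data at $x_0$. We use $y=x_0-x$ as the variable. Equation \eqref{eq:w} reads
\[
w_k''-k^2w_k=g_k,\qquad g_k=(2\nu k+V_0-Z(w)^2)w_k+S(w)_k,
\]
and hence
\begin{equation}\label{eq:duh}
|kw_k(y)|\le\int_0^y\sinh(|k|(y-y'))\,|g_k(y')|\,dy'.
\end{equation}
For a large parameter $A$ and $f=(f_k)_{k\neq0}$, define
\[
[f]=\sum_{k\ne0}\ \operatorname*{ess\,sup}_{0<y<\sigma/(2A)}e^{(\sigma/2-Ay)|k|}|f_k(y)|,
\qquad
\mathsf m=\sup_{|\nu|=R}\big[(kw_k/y)_k\big].
\]
Then $\mathsf m<\infty$, since $|w_k(y)|\le y^2\|w_k''\|_{L^\infty}$ and $w$, $S(w)$ are bounded in $\cA_\sigma$. The constants below do not depend on $A$.

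The function $\phi$ is a nonzero $C^1$ solution of a second order ordinary differential equation, so $|\phi(y)|\ge cy$ for small $y>0$. Therefore \eqref{eq:res} gives $[\Vd]\le C\mathsf m$. Since $0\le\sigma/2-Ay\le\sigma$, we have $[\Vd w]\le\|V\|_\sigma[w]$. It follows that for $|\nu|=R$
\[
[g]\le C(\mathsf m+[\Vd])\le C\mathsf m .
\]
On the other hand, $e^{-As}\sinh s\le1/A$ for $s\ge0$ and $A\ge2$, so \eqref{eq:duh} gives $[(kw_k/y)_k]\le[g]/A$. Thus $\mathsf m\le C\mathsf m/A$.

For large $A$ we conclude that $\mathsf m=0$, and so $[\Vd]=0$. This means that $\Vd$ vanishes on an interval to the left of $x_0$, contrary to the definition of $x_0$. \qed

\section{Proofs of Theorems \ref{t:main} and \ref{t:width}}\label{s:main}

Suppose that the set in Theorem \ref{t:width} has positive upper density. Replacing $V(x,\theta)$ by $V(x,-\theta)$ if necessary, there is a set $\mathcal E\subset\N$ of upper density $3\rho>0$ such that for each $l\in\mathcal E$ there is an outgoing solution, as in Lemma \ref{l:two}(c), with
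\[
|\Re z|\le e^{-\eta l},\qquad|\alpha_-|\le\alpha_+=1 .
\]
We shall verify the hypothesis of Proposition \ref{p:rad}.

Let $0<\delta<\min(1/20,\eta/(4\sigma))$, to be fixed later. For $L\in\N$ set
\[
K=\lfloor\delta L\rfloor,\qquad h=\delta^{-1/2},\qquad\mathcal D=\{|\nu-L|<4K\},\qquad\Lambda=\mathcal E\cap[L,L+K].
\]
There are arbitrarily large $L$ with $\#\Lambda\ge\rho K$. Otherwise, covering by consecutive intervals of this form would show that $\mathcal E$ has upper density at most $(1+\delta)\rho$. We consider only such $L$, and take them large depending on $\delta$. Constants in this section are independent of $\delta$ and $L$.

\subsection{The truncated problem}
For $\nu\in\mathcal D$ and $z\in D$ we have $\Re p_k\le-kL$ if $0<k\le K$, and $\Re p_k\ge|k|L$ if $-K\le k<0$. Using principal square roots, set
\[
t_k^\pm=i\sqrt{-p_k}\quad(0<k\le K),\qquad t_k^\pm=\pm\sqrt{p_k}\quad(-K\le k<0).
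\]
For $k<0$,
\[
\Im\sqrt{p_k}=\frac{\Im(z^2)+2|k|\Im\nu}{2\Re\sqrt{p_k}},\qquad\Re\sqrt{p_k}\ge(|k|L)^{1/2}.
\]
Since $h(K/L)^{1/2}\le1$, it follows that $\Im t_k^\pm\ge-3$ on
\[
\mathcal D^\pm=\{\nu\in\mathcal D:\pm\Im\nu>-2h\}.
\]
Define $\cT^\pm$ by \eqref{eq:T}, with $G_k=r(t_k^\pm)$ for $0<|k|\le K$ and $G_k=0$ otherwise. By \eqref{eq:r} and Lemma \ref{l:fix}, there are fixed points $w^\pm(\nu)\in\cA_0$, holomorphic on $\mathcal D^\pm$ and of norm $O(L^{-1/2})$. Set
\[
F^\pm(\nu)=\big(w_k^\pm(\nu,a),\,w_k^\pm(\nu,-a)\big)_{-K\le k<0}\in\C^{2K},
\]
and give $\C^{2K}$ the $\ell^1$ norm. Then $\|F^\pm\|\le1$.

\begin{lemma}\label{l:comp}
There is a $c_1>0$ so that $e^{-c_1}\|F^+\|\le\|F^-\|\le e^{c_1}\|F^+\|$ on $\mathcal D^+\cap\mathcal D^-$.
\end{lemma}
\begin{proof}
The modes of $w^+-\cT^-(w^+)$ vanish unless $-K\le k<0$, and for these $k$ they equal $w_k^++r(-t_k^+)S(w^+)_k$. Lemma \ref{l:flip} gives $\|w^+-\cT^-(w^+)\|_0\le C\|F^+\|$. By Lemma \ref{l:fix}, $\|w^+-w^-\|_0\le C\|F^+\|$, and so $\|F^-\|\le C\|F^+\|$. The same argument applies with the signs exchanged.
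\end{proof}

\begin{lemma}\label{l:small}
If $l\in\Lambda$ and $|\nu-l|\le e^{-\sigma K}$, then $\|F^+(\nu)\|\le Ce^{-\sigma K}$.
\end{lemma}
\begin{proof}
Let $u$ be the outgoing solution associated with $l$, and write
\[
e^{-il\theta}u=\psi=\psi_0+\tilde w+\psi^{\rm far},
\]
where $\tilde w$ contains the modes $0<|k|\le K$. By Lemma \ref{l:two}(c), $\|\tilde w\|_0=O(l^{-1/2})$ and $\|\psi\|_0\le C$. The modes $k\ge-l$ of $\psi^{\rm far}$ have total norm $O(e^{-\sigma K})$, and its other modes are at distance at least $K$ from $[-K,K]$. Hence
\[
\sum_{|k|\le K}\|(\Vd\psi^{\rm far})_k\|_{L^\infty}\le Ce^{-\sigma K}.
\]
By \eqref{eq:gr} with $\alpha=1$, both $z-Z(\tilde w)$ and $\psi_0-\Phi(\tilde w)$ are $O(e^{-\sigma K})$. For $0<|k|\le K$ we have $\psi_k=-r(t_k^+(l,z))(\Vd\psi)_k$. These operators are uniformly Lipschitz in $z$ near $z_0$, by Cauchy's estimate. So $\|\tilde w-\cT^+(\tilde w)\|_0\le Ce^{-\sigma K}$ at $\nu=l$, and Lemma \ref{l:fix} gives
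\begin{equation}\label{eq:close}
\|\tilde w-w^+(l)\|_0\le Ce^{-\sigma K}.
\end{equation}

In \eqref{eq:flux} we have $|\Im(z^2)|\le Ce^{-\eta l}$. Moreover $|\Re\tau_j|\le Ce^{-\eta l}$ for $|j|\ge l$, and $\Re\tau_j\ge1$ for $|j|<l$. Thus $|u_j(\pm a)|\le Ce^{-\eta l/2}$ for $|j|<l$. Together with \eqref{eq:close} and $\sigma\delta<\eta/4$, this gives $\|F^+(l)\|\le Ce^{-\sigma K}$. Cauchy's estimate for $F^+$ on $|\nu-l|<1$ completes the proof.
\end{proof}

\subsection{Propagation of smallness}
Let $J_L=\{\xi+2ih_0:|\xi-L|\le K\}$.

\begin{lemma}\label{l:prop}
If $\delta$ is sufficiently small, then $\|F^+\|\le e^{-cK}$ on $J_L$.
\end{lemma}
\begin{proof}
Set $\epsilon=c_1/(2h)$. The functions
\[
\mathcal U^\pm(\nu)=\log\|F^\pm(\nu)\|\pm\epsilon\Im\nu
\]
are subharmonic on $\mathcal D^\pm$, where we allow the constant $-\infty$. By Lemma \ref{l:comp}, $\mathcal U^\pm\ge\mathcal U^\mp$ when $h\le\pm\Im\nu<2h$. Define $\mathcal U=\max(\mathcal U^+,\mathcal U^-)$ on $\mathcal D^+\cap\mathcal D^-$, and $\mathcal U=\mathcal U^\pm$ on the rest of $\mathcal D^\pm$. Then $\mathcal U$ is subharmonic on all of $\mathcal D$, and $\mathcal U\le4\epsilon K$. By Lemmas \ref{l:comp} and \ref{l:small}, $\mathcal U\le-\sigma K/2$ on the discs $|\nu-l|\le e^{-\sigma K}$, $l\in\Lambda$.

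Consider the Blaschke factors for $\mathcal D$,
\[
\mathfrak b_l(\nu)=\frac{4K(\nu-l)}{16K^2-(l-L)(\nu-L)},\qquad B=\sum_{l\in\Lambda}\log|\mathfrak b_l| .
\]
Since $|\mathfrak b_l(\nu)|\ge|\nu-l|/(5K)$, on the boundary of each small disc
\[
B\ge-\sigma K-\log(5K)+2\sum_{j=1}^K\log\frac j{10K}\ge-(\sigma+8)K .
\]
Also $B=0$ on $\partial\mathcal D$. With $\vartheta=\sigma/(2\sigma+16)$, the maximum principle gives $\mathcal U\le4\epsilon K+\vartheta B$ in $\mathcal D$ outside the small discs. On $|\nu-L|\le2K$ we have $|\mathfrak b_l|\le2/3$. Hence on $J_L$
\[
\log\|F^+\|\le\mathcal U\le\big(4\epsilon-\vartheta\rho\log\tfrac32\big)K .
\]
As $\epsilon=c_1\delta^{1/2}/2$, the lemma follows.
\end{proof}

\noindent{\em Proof of Theorem \ref{t:width}.}
Fix $\delta$ as in Lemma \ref{l:prop}. For $\nu\in J_L$, the roots $t_k^+$ agree with the roots $t_k$ used in \eqref{eq:global}. Let $\tilde w$ consist of the modes $|k|\le K$ of $w(\nu)$. Since $w(\nu)$ is bounded in $\cA_\sigma$, we have $\|w(\nu)-\tilde w\|_0\le Ce^{-\sigma K}$. Hence $\|\tilde w-\cT^+(\tilde w)\|_0\le Ce^{-\sigma K}$, and by Lemma \ref{l:fix}, $\|w(\nu)-w^+(\nu)\|_0\le Ce^{-\sigma K}$.

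Fix $k<0$ and a sign, and set $g(\nu)=w_k(\nu,\pm a)$. This function is bounded and holomorphic in $\Im\nu>h_0$. By Lemma \ref{l:prop}, $|g|\le Ce^{-cK}$ on $J_L$ for arbitrarily large $L$. Each such segment contributes at most $-c\delta^2$ to
\[
\int_\R\frac{\log|g(\xi+2ih_0)|}{1+\xi^2}\,d\xi,
\]
so the integral is $-\infty$. For a bounded holomorphic function in a half plane which is not identically zero, this integral is finite \cite[Chapter III]{Ko}. Thus $g\equiv0$. Proposition \ref{p:rad} now gives $V=V_0$, a contradiction. \qed

\vspace{2mm}
\noindent{\em Proof of Theorem \ref{t:main}.}
By meromorphy of the resolvent, $H$ has finitely many eigenvalues below any given level, counted with multiplicity. Let $E$ be a large eigenvalue and let $l$ be the integer nearest to $\sqrt E$. Write $E=l^2+z^2$ with $z\in[0,\infty)\cup i[0,\infty)$.

For $|x|\ge a$, the mode $u_j$ of an eigenfunction vanishes if $\tau_j$ is real, and is a multiple of $e^{i\tau_j|x|}$ on each end otherwise. So restriction to $X_a$ maps the eigenspace injectively into the space of outgoing solutions. On the two half lines, $r(z)$ is bounded outside the discs $D$ centered at the points of $\cZ$. By Lemma \ref{l:two}(a) and (b), $z$ is one of the points $z_{l,i}$ for some $z_0\in\cZ$, and each pair $(l,z_0)$ accounts for at most two eigenvalues.

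If $z$ were positive, then $u_l(a)=u_{-l}(a)=0$. This is impossible by Lemma \ref{l:two}(c), since $\phi(a)\ne0$. Hence $\Re z=0$. By Theorem \ref{t:width}, if $V\neq V_0$ this happens only for a set of $l$ of density zero. \qed

\section{Eigenvalues without symmetry: proof of Theorem \ref{t:flex}}\label{s:flex}

We treat both cases together. In case (a) set $\gamma=2/s$, $\sigma=0$ and $\mathcal L=\N$. In case (b) set $\gamma=1/2$ and $\sigma=1$, and let $\mathcal L$ be the set of perfect squares. Fix $s'\in(1,1/\gamma)$.

Negative eigenvalues are stable. After an approximation we may therefore assume that $V$ is an even trigonometric polynomial in $\theta$ whose coefficients are compactly supported and Gevrey of order $s'$. Let $\mu_0<0$ be an eigenvalue of $H_0$, with real normalized eigenfunction $\varphi\in L^2(\R)$. For real $\mu$ near $\mu_0$, let $r^\perp(\mu)$ be the inverse of $H_0-\mu$ on $\varphi^\perp$, extended by $r^\perp(\mu)\varphi=0$.

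\subsection{Weights}
Write $\hat f(\xi,m)=\int e^{-ix\xi}f_m(x)\,dx$, and set
\[
\Omega(\xi,m)=(1+d)^4\exp(d^\gamma+\sigma|m|),\qquad d=\max(|\xi|,|m|^{1/2}),\qquad\|f\|_\Omega=\sup\Omega|\hat f| .
\]
The function $d$ is subadditive, so $\Omega$ is submultiplicative. Moreover $(1+d)^{-4}$ is integrable on $\R\times\Z$, which gives
\begin{equation}\label{eq:conv}
\Omega^{-1}*\Omega^{-1}\le C\,\Omega^{-1}.
\end{equation}
A compactly supported $f$ with $\|f\|_\Omega<\infty$ is Gevrey of order $s$ in case (a), and is smooth and analytic in $\theta$ in case (b).

\begin{lemma}\label{l:ell}
We have $\sup\Omega(\xi,0)|\hat\varphi(\xi)|<\infty$, and for $\mu$ near $\mu_0$
\[
\sup\Omega(\xi,0)|\widehat{r^\perp(\mu)f}(\xi)|\le C\sup\langle\xi\rangle^{-2}\Omega(\xi,0)|\hat f(\xi)| .
\]
\end{lemma}
\begin{proof}
Suppose $v\in H^2(\R)$ and $(H_0-\mu)v=g$, so that $(\xi^2-\mu)\hat v=\hat g-\widehat{V_0v}$. Let $\Omega_N=\min(\Omega(\cdot,0),N)$. Since $\Omega(\cdot,0)\hat V_0\in L^1$,
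\[
\Omega_N|\widehat{V_0v}|\le C\sup\Omega_N|\hat v|
\]
uniformly in $N$. Also $|\widehat{V_0v}|\le C\|v\|_{L^2}$. Use the first bound for large $|\xi|$, where it can be absorbed, and the second for bounded $\xi$. Letting $N\to\infty$, we obtain
\[
\sup\Omega(\xi,0)|\hat v|\le C\big(\sup\langle\xi\rangle^{-2}\Omega(\xi,0)|\hat g|+\|v\|_{L^2}\big).
\]
Apply this first to $v=\varphi$, and then to $v=r^\perp(\mu)f$ with $g=f-\langle f,\varphi\rangle\varphi$.
\end{proof}

The lemma and \eqref{eq:conv} also hold with $\gamma$ slightly increased. Therefore
\begin{equation}\label{eq:base}
\sup_m\Omega(\xi,m)|\widehat{\varphi V}(\xi,m)|\to0\quad\text{as }|\xi|\to\infty .
\end{equation}

\subsection{The family of potentials}
Let $l_0$ be large. Consider the indices $\iota=(l,j)$ with $l\in\mathcal L$, $l\ge l_0$ and $1\le j<l$. Set
\[
\xi_\iota=(l^2-j^2+\mu_0)^{1/2}\ge l^{1/2},\qquad
(m_\iota,m_\iota')=\begin{cases}(l+j,\ l-j)&\text{in case (a)},\\(l-j,\ l+j)&\text{in case (b)},\end{cases}
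\]
and $\Omega_\iota=\Omega(\xi_\iota,m_\iota)$. For $m\ge1$ let $\Xi_m=\{\pm\xi_\iota:m_\iota=m\}$.

\begin{lemma}\label{l:sep}
The points $\pm\xi_\iota$ with $m_\iota=m$ are at mutual distance at least $1$. Moreover $\operatorname{dist}(\xi_\iota,\Xi_{m_\iota'})\ge1$, and $\Omega_\iota\le2\Omega(\xi_\iota,l\pm j)$.
\end{lemma}
\begin{proof}
Write $k=l-j$ and $m=l+j$, so that $\xi_\iota^2=km+\mu_0$ and $m-k$ is even and positive. Since $\mu_0<0$, omitting $\mu_0$ can only decrease the distances between the $\xi_\iota$. With $m$ fixed, $\sqrt{(k+2)m}-\sqrt{km}\ge1$, because $k+2\le m$. With $k$ fixed and perfect squares $l'>l$,
\[
\sqrt{k(2l'-k)}-\sqrt{k(2l-k)}\ge\sqrt{2k}\,(\sqrt{l'}-\sqrt l)\ge1 .
\]
This proves the first claim.

Put $q=m'_\iota$. In case (a), $\xi_\iota^2-\mu_0\ge q(q+2)$, while $\xi^2-\mu_0\le q(q-2)$ for $\xi\in\Xi_q$. In case (b), $\xi_\iota^2-\mu_0\le q(q-2)$, while $\xi^2-\mu_0\ge q(q+2)$ for $\xi\in\Xi_q$. As $\sqrt{q(q+2)}-\sqrt{q(q-2)}\ge2$, the second claim follows.

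The last claim is clear in case (b). In case (a) it holds because $\sigma=0$ and $(l+j)^{1/2}\le(\xi_\iota^2-\mu_0)^{1/2}=\xi_\iota+o(1)$.
\end{proof}

Let $\chi_1$ be real, Gevrey of order $s'$, supported in $[0,1]$, and of integral $1$. Set $\chi(x)=T^{-1}\chi_1((x-a)/T)$. Choose $T$, depending only on $\chi_1$ and $\gamma$, so that for every $1$-separated set $\Xi\subset\R$ and every $\tau\in\R$
\begin{equation}\label{eq:chi}
\sum_{\xi\in\Xi,\ |\tau-\xi|\ge1/2}\Omega(\tau-\xi,0)|\hat\chi(\tau-\xi)|\le\frac1{100}.
\end{equation}
On the support of $\chi$ the function $\varphi$ is a nonzero exponential, so $\chi/\varphi$ is Gevrey of order $s'$. For complex numbers $c_\iota$ with $|c_\iota|\le\Omega_\iota^{-1}$, define
\[
U=V+W,\qquad W=\frac{\chi(x)}{\varphi(x)}\sum_\iota\big(c_\iota e^{i\xi_\iota x}+\bar c_\iota e^{-i\xi_\iota x}\big)\big(e^{im_\iota\theta}+e^{-im_\iota\theta}\big).
\]
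Then $U$ is real, even in $\theta$, and supported in $|x|\le a_1:=a+T$, and $U_0=V_0$. By Lemma \ref{l:sep} and submultiplicativity, $\|U\|_\Omega\le C$ uniformly in $(c_\iota)$ and $l_0$. Since $\Omega_\iota\ge\exp(l^{\gamma/2})$, we have $W\to0$ in $C^\infty$ as $l_0\to\infty$, uniformly in $(c_\iota)$. It remains to choose the $c_\iota$ when $l_0$ is large.

\subsection{An auxiliary problem}
Fix $l\in\mathcal L$ with $l\ge l_0$, and a real $\mu$ with $|\mu-\mu_0|\le l^{-1/4}$. Put $\tau_j^2=l^2+\mu-j^2$, with $\tau_j>0$ for $|j|<l$. Let $G_j$ be convolution with
\[
\frac{e^{-|\tau_j||x|}}{2|\tau_j|}\quad(|j|>l),\qquad-\frac{\sin(\tau_j|x|)}{2\tau_j}\,\mathbf 1_{|x|\le2a_1}\quad(|j|<l).
\]
These kernels have $L^1$ norm $O(l^{-1/2})$.

Let $\mathcal B_l$ be the space of $u=\sum u_j(x)e^{ij\theta}$ with $u_j$ real and $u_{-j}=-u_j$, normed by $\sup\Omega(\xi,|j|-l)|\hat u(\xi,j)|$. The reciprocal of this weight is comparable to $\Omega(\xi,j-l)^{-1}+\Omega(\xi,j+l)^{-1}$. By \eqref{eq:conv}, multiplication by $U$ is bounded on $\mathcal B_l$, uniformly in $l$. With $U^\#=U-V_0$, define
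\[
u^0=\varphi(e^{il\theta}-e^{-il\theta}),\qquad
(\cK u)_j=\begin{cases}G_j(Uu)_j,&|j|\ne l,\\ r^\perp(\mu)(U^\#u)_j,&|j|=l .\end{cases}
\]

\begin{lemma}\label{l:aux}
The equation $u+\cK u=u^0$ has a unique solution in $\mathcal B_l$, and $\|u-u^0\|_{\mathcal B_l}\le Cl^{-1/2}$.
\end{lemma}
\begin{proof}
Write $\cK=\cK_0+\cK_1$, where $\cK_0$ is the part of $\cK$ mapping the modes $|j|\ne l$ to the modes $\pm l$. By Lemma \ref{l:ell}, $\cK_0$ is bounded. Clearly $\cK_0^2=0$ and $\cK_0u^0=0$.

The part of $\cK_1$ with values in the modes $|j|\ne l$ is $O(l^{-1/2})$. The remaining part is $u_l\mapsto-r^\perp(\mu)U_{2l}u_l$. It is $O(l^{-1})$, by \eqref{eq:conv}, Lemma \ref{l:ell}, and the inequality $\langle\xi\rangle^{-2}\Omega(\xi,0)\le Cl^{-1}\Omega(\xi,2l)$. Thus $u=(1+(1-\cK_0)\cK_1)^{-1}u^0$ is given by a Neumann series.
\end{proof}

For this solution, and $\iota=(l,j)$, set
\[
\tilde\mu_l=\mu_0+\langle(U^\#u)_l,\varphi\rangle,\qquad A_\iota=\widehat{Uu}(\tau_j,j).
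\]
We claim that if $\tilde\mu_l=\mu$ and $A_{(l,j)}=0$ for $1\le j<l$, then $l^2+\mu$ is an eigenvalue of $-\Delta+U$.

Indeed, the first condition gives $(H_0-\mu)u_l=-(U^\#u)_l$. Since $(Uu)_j$ is real, the second says that its convolution with the untruncated kernel $-\sin(\tau_j|x|)/(2\tau_j)$ vanishes for $|x|\ge a_1$. On $|x|\le a_1$ this convolution equals $-u_j$. Replace $u_j$ by $0$ on $|x|>a_1$ for $|j|<l$, which does not change $Uu$. The result is an $L^2$ solution of $(-\Delta+U-l^2-\mu)u=0$ which is odd in $\theta$. It is nonzero because $\langle u_l,\varphi\rangle=1$.

\subsection{Completion of the proof}
Let $\mathcal C$ be the set of sequences $((c_\iota),(\mu_l))$ with $|c_\iota|\le\Omega_\iota^{-1}$ and $|\mu_l-\mu_0|\le l^{-1/4}$. It is convex, and compact in the product topology. Put $\varsigma=-1$ in case (a) and $\varsigma=1$ in case (b). Using $\mu=\mu_l$ in the $l$th auxiliary problem, consider the map
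\begin{equation}\label{eq:map}
((c_\iota),(\mu_l))\longmapsto((c_\iota-\varsigma A_\iota),(\tilde\mu_l)).
\end{equation}
On $\mathcal C$, $U$ is a continuous function with values in $L^\infty(X)$. So for each $l$, the operators $\cK_0$ and $\cK_1$ are norm continuous on $L^2(X)$. The Neumann series converges uniformly in $\mathcal B_l\subset L^2(X)$, and hence \eqref{eq:map} is continuous.

We show that \eqref{eq:map} takes $\mathcal C$ into itself if $l_0$ is large. First, Lemma \ref{l:aux} and the bound $\|U_{2l}\|_{L^\infty}=O(l^{-1})$ give $|\tilde\mu_l-\mu_0|\le Cl^{-1/2}\le l^{-1/4}$.

Next, $\tau_j-\xi_\iota=o(1)$ uniformly as $l_0\to\infty$, and $(Uu^0)_j=\varphi(U_{l-j}-U_{l+j})$. By Lemma \ref{l:aux}, \eqref{eq:base} and the last claim of Lemma \ref{l:sep},
\[
\varsigma A_\iota=\widehat{\varphi W}(\tau_j,m_\iota)-\widehat{\varphi W}(\tau_j,m_\iota')+o(\Omega_\iota^{-1}).
\]
Here $\widehat{\varphi W}(\tau,m)$ is the sum over $\xi\in\Xi_m$ of $\hat\chi(\tau-\xi)$ times a coefficient of modulus at most $\Omega(\xi,m)^{-1}$. The term with $m=m_\iota$ and $\xi=\xi_\iota$ is $c_\iota(1+o(1))$. By Lemma \ref{l:sep}, all other terms have $|\tau_j-\xi|\ge1/2$. By \eqref{eq:chi}, together they contribute at most
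\[
\tfrac1{100}\big(\Omega(\tau_j,m_\iota)^{-1}+\Omega(\tau_j,m_\iota')^{-1}\big)\le\tfrac1{10}\Omega_\iota^{-1}.
\]
Thus $|c_\iota-\varsigma A_\iota|\le\Omega_\iota^{-1}$.

By the Schauder--Tychonoff theorem, \eqref{eq:map} has a fixed point. For the corresponding $U$, the number $l^2+\mu_l\in((l-1)^2,l^2)$ is an eigenvalue for every $l\in\mathcal L$ with $l\ge l_0$. \qed

\section{The wave expansion: proof of Theorem \ref{t:wave}}\label{s:wave}

For $\Im\zeta$ large set $\tilde u(\zeta)=\int_0^\infty e^{it\zeta}u(t)\,dt=R_V(\zeta)(f_2-i\zeta f_1)$. The functions $u^{(N)}=(\partial_t+1)^Nu$ solve the wave equation with smooth data supported in $X_a$, and
\begin{equation}\label{eq:N}
\tilde u(\zeta)=\sum_{j<N}(1-i\zeta)^{-j-1}u^{(j)}(0)+(1-i\zeta)^{-N}\widetilde{u^{(N)}}(\zeta).
\end{equation}
The rational terms have no singularities in $\Im\zeta>-1$, and contribute $O(t^Ne^{-t})$ to $u$. We invert the transform of the last term by moving the contour downward, in the plane slit along $l-i[0,\infty)$, $l\in\Z\setminus\{0\}$. Since $u$ is real, the two half planes $\pm\Re\zeta>0$ give complex conjugate contributions.

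\subsection{The contour}
Choose $c_0>0$ so small that the only poles of $r$ in
\[
\mathcal S=\{z:-\pi/3\le\arg z\le5\pi/6,\ \Im(z^2)\ge-3c_0\}
\]
are those in $\cZ$, and then choose $L$ large. For $l>L$ and $|\Re\zeta-l|\le1/2$, the contour is $\Im\zeta=-d_l$, where $d_l=c_0/l$. For $|\Re\zeta|\le L+1/2$ it is $\Im\zeta=-d_0$, with $d_0>0$ so small that there are no poles with $-d_0\le\Im\zeta<0$ in this range. We put $d_l=d_0$ for $1\le l\le L$. These pieces are joined by vertical segments at the half integers, and by paths around the slits.

For $l>L$, points of the $l$th strip on or above the contour, with $\Im\zeta$ bounded, have $z=\tau_l\in\mathcal S$. The other $\tau_j$ satisfy the hypotheses of Lemma \ref{l:two}(a). So $R_V$ is uniformly bounded when $z$ is a fixed distance from $\cZ$. This is the case on the horizontal pieces and on the lines $\Re\zeta=l+1/2$, which justifies the deformation. The contour away from the slits contributes
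\[
O\Big(\sum_{l\geq1}l^{1-N}e^{-ct/l}\Big)=O(t^{2-N}).
\]

\subsection{The poles}
By the spectral theorem, the poles with $|\Re\zeta|<L+1/2$ other than the thresholds give the corresponding terms of $u_e$. At a threshold $l\le L$, the pole in $z=\tau_l$ has order at most $2$, and the coefficient of $-z^{-2}$ is the eigenprojection for $l^2$. This term is meromorphic in $\zeta$ and gives the corresponding term of $u_e$; we subtract it. At $\zeta=0$ the remaining simple pole gives $b_0$.

For $l>L$, the two poles $\zeta_1,\zeta_2$ with $z$ near $i\beta_p$ have $-Cl^{-3/2}\le\Im\zeta_i\le0$. They lie above the contour and give $u_{l,p}$. By Lemma \ref{l:two}(b) and \eqref{eq:N}, the sum of the residues is a divided difference at $\zeta_1,\zeta_2$ of $e^{-it\zeta}g(\zeta)$, where $g$ is holomorphic and $O(l^{C-N})$ on a disc of radius $c/l$ about them. Bounding the derivative on the segment $[\zeta_1,\zeta_2]$ gives the stated estimate for $u_{l,p}$.

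\subsection{The thresholds}
We claim that for $l>L$, $zR_V$ is holomorphic and $O(l^4)$ both on a disc $|z|<cl^{-2}$ and along the two sides of the $l$th slit. If $0\notin\cZ$ this follows from Lemma \ref{l:two}(a). If $V=V_0$ it follows by separation of variables. In the remaining case, \cite[Theorem 1.6]{Ch} states that the two poles near $z_0=0$ satisfy
\[
z_{l,i}=-i\kappa l^{-2}+O(l^{-3}),\qquad\kappa=\frac14\sum_{k\ne0}\int\big(|V_k|^2+k^{-2}|V_k'|^2\big)\phi^2\,dx .
\]
Here $\kappa>0$, since $V\ne V_0$. These poles are at distance at least $cl^{-2}$ from $\mathcal S$, and Lemma \ref{l:two}(b) proves the claim.

On the slit write $\zeta=l-i\omega$, so that $z^2=-\omega(2il+\omega)$. The two sides correspond to $\pm z$. The slit contributes
\[
e^{-itl}\int_0^{d_l}e^{-t\omega}\omega^{-1/2}J_l(\omega)\,d\omega,
\]
where $\omega^{-1/2}J_l$ is a constant multiple of the part of $\tilde u$ which is odd in $z$. By the claim and \eqref{eq:N}, $J_l$ is holomorphic on $|\omega|<cl^{-5}$. It is $O(l^{-N})$ for every $N$, both on this disc and on $[0,d_l]$. The same statements hold for the finitely many $l\le L$, with smaller $c$.

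By Cauchy's estimates, the Taylor coefficients $a_{l,k}$ of $J_l$ decay rapidly in $l$, and
\[
\Big\|J_l(\omega)-\sum_{k<k_0}a_{l,k}\omega^k\Big\|\le C_Nl^{-N}\omega^{k_0},\qquad0\le\omega\le d_l .
\]
For $k<k_0$ we also have $\int_{d_l}^\infty e^{-t\omega}\omega^{k-1/2}\,d\omega\le Cd_l^{\,k-k_0}t^{-k_0-1/2}$. The contribution of the slit is therefore
\[
e^{-itl}\sum_{k<k_0}\Gamma(k+\tfrac12)\,a_{l,k}\,t^{-k-1/2}+O(l^{-N}t^{-k_0-1/2}).
\]
Summing over $l$, adding the complex conjugate, and taking $N$ large in \eqref{eq:N} completes the proof. \qed

\end{document}
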